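# Recovering Preferences without Compactness: Exact Conditions and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambers, Echenique and Lambert (2021) show that finite binary choice data recover a preference when it lies in a closed class of locally strict preferences on a locally compact space. We show that local strictness of the true preference is enough. One estimator recovers every locally strict preference on a separable metrizable space, almost surely, under unknown errors and with no restriction on the probability of indifference. No estimator is consistent on a larger class. We also give necessary and sufficient conditions for all rationalizations to converge and for finite-sample guarantees to exist, and we obtain matching bounds on sample size without assuming finite VC dimension. For monotone preferences over $d\ge2$ goods, with error probabilities bounded below one half, the optimal rate is $(\ln n/n)^{1/(2d)}$.

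## 1. Introduction

This paper asks which preferences can be recovered from finitely many binary choices, and how many choices are needed. The setting is that of Chambers, Echenique and Lambert (2021), henceforth CEL. An experimenter, Alice, shows pairs of alternatives to a subject, Bob, who picks one from each pair. In the revealed preference model Bob always follows his preference. In the statistical model the pairs are random and Bob sometimes errs. Alice wants her estimate to approach Bob's preference as the experiment grows.

CEL prove that she succeeds if the space of alternatives is locally compact and her class of candidate preferences is closed and consists of locally strict preferences. In the statistical model they also require indifference to have probability zero. For rates of convergence they require finite VC dimension. These hypotheses exclude familiar models. The class of all locally strict preferences is not closed, the space of infinite consumption streams is not locally compact, and monotone preferences have infinite VC dimension.

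Our first results need only the local strictness of Bob's own preference (Theorems 1 and 2). Alice's class is arbitrary, and the space is separable and metrizable. In particular, every continuous, transitive, locally nonsatiated preference is recoverable. The class of locally strict preferences cannot be enlarged (Proposition 1).

The gain comes from a change of estimator. CEL show that, without closedness, preferences that fit the data perfectly may converge to complete indifference. But those preferences make many comparisons for which the data give no support. We estimate how far each pair of alternatives is from a comparison that the data do support, and select a preference that matches these distances.

We then determine when the stronger conclusions of CEL hold. Two preferences *conflict* if they strictly rank some pair in opposite ways. For a closed class on a locally compact space, all rationalizations converge if and only if any two members conflict, and the same condition characterizes finite-sample guarantees. Theorem 3 gives these equivalences together with their counterparts for non-closed classes of locally strict preferences. For arbitrary classes, pairwise conflict is not sufficient, and Proposition 3 gives the exact criterion.

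Finally, we study the number of observations needed for accuracy $\eta$ with confidence $1-\delta$, when the error probability is at most $(1-h)/2$. For every closed class whose members conflict, we find the coefficient of $\ln(1/\delta)$, up to a doubling of $\eta$ (Theorem 4). For monotone preferences over $d$ goods the optimal number is of order
$$h^{-2}\eta^{-2d}\ln\frac1{\eta\delta},$$
and our estimator attains it (Theorem 5). It is also optimal for a whole scale of weaker forms of local strictness (Theorem 6).

Section 2 sets out the model, Section 3 states the general results, Section 4 treats monotone preferences, and Section 5 discusses what remains. The appendices contain the proofs.

### 1.1. Related literature

Local strictness is due to Border and Segal (1994). Besides CEL, the closest papers are two others by the same authors. Chambers, Echenique and Lambert (2018) prove that monotone rationalizations converge, and Chambers, Echenique and Lambert (2023) recover utility functions, with results under noise for Lipschitz and homothetic representations. Mas-Colell (1978), Kübler, Malhotra and Polemarchakis (2020), and Ugarte (2022) study recovery from demand data. Gorno (2019) studies identification when choices are only partially observed.

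Our methods come from set estimation. Approximating a set by the sample that falls in it goes back at least to Devroye and Wise (1980), and simultaneous testing at all scales is in the spirit of Dümbgen and Spokoiny (2001). Tsybakov (1997) and Singh, Scott and Nowak (2009) obtain Hausdorff rates for density level sets. The rate in Theorem 5 is their rate in dimension $2d$, and our quantitative form of local strictness resembles the inner-ball condition of the latter paper. Their lower bounds do not apply directly, because they need not respect transitivity.

The gain from bounding error probabilities below one half is well known in classification (Massart and Nédélec, 2006). Theorem 4 builds an estimator from pairwise tests, as in Birgé (1983), and Lemma 4 is a variant of the method of Assouad (1983). Proposition 3 adapts the topological arguments of Le Cam and Schwartz (1960) and Dembo and Peres (1994); see also Boeken, Skapinakis, Genin and Mooij (2026).

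## 2. Model

The set of alternatives $X$ is nonempty, separable and metrizable, and has no isolated points. The last condition is implicit in CEL, since otherwise no preference is locally strict. Let $Z=X\times X$. For $z=(x,y)$ write $z^\top=(y,x)$, and define $A^\top$ likewise for $A\subseteq Z$.

A *preference* is a closed set ${\succeq}\subseteq Z$ with ${\succeq}\cup{\succeq}^\top=Z$. Transitivity is not assumed. The strict part ${\succ}=Z\setminus{\succeq}^\top$ is open, and we write ${\prec}={\succ}^\top$. A preference is *locally strict* if $\succ$ is dense in $\succeq$. Bob's preference is $\succeq^*$, and Alice considers a class $\mathcal P$ of preferences that contains it.

Fix a totally bounded metric $\operatorname{dist}\le1$ that generates the topology of $X$; every separable metrizable space has one. Give $Z$ the maximum metric, and let $B(w,r)$ be the open ball in $Z$. The completion $\bar Z$ is compact. Put $\partial=\bar Z\setminus Z$ if $X$ is locally compact, and $\partial=\varnothing$ otherwise. In both cases $\partial$ is closed. We set $\operatorname{dist}(z,\varnothing)=\infty$. For nonempty $A,A'\subseteq Z$, define
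$$D_A(z)=\operatorname{dist}(z,A\cup\partial),\qquad \rho(A,A')=\|D_A-D_{A'}\|,$$
where $\|\cdot\|$ is the supremum norm on $\bar Z$. Thus $\rho$ is the Hausdorff distance between $A\cup\partial$ and $A'\cup\partial$.

We use three standard facts.

1. Convergence in $\rho$ implies closed convergence, the notion used by CEL. This is because a point $z\in Z$ lies in a closed set $A$ exactly when $D_A(z)=0$.
2. If $X$ is locally compact, the two notions coincide and the space of all preferences is compact. Indeed, $A\mapsto A\cup\partial$ identifies the closed subsets of $Z$ with the closed subsets of $\bar Z$ that contain $\partial$.
3. For compact $K\subseteq Z$, the set $\{{\succeq}:K\subseteq{\succ}\}$ is open, since the inclusion means that $D_\succeq>0$ on $K^\top$.

### 2.1. Revealed preference models

A *design* is a sequence of binary choice problems $\{x_i,y_i\}$. It is *dense* if the pairs $(x_i,y_i)$ and $(y_i,x_i)$ together are dense in $Z$. The exhaustive designs of CEL are dense.

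Each choice is recorded as the ordered pair (chosen, rejected), and $R_n\subseteq Z$ is the set of the first $n$ records. A preference *rationalizes* $R_n$ if it contains $R_n$. Bob follows his preference and breaks ties arbitrarily, so $R_n\subseteq{\succeq^*}$.

### 2.2. Statistical preference models

Problems are drawn independently from a Borel probability measure $\nu$ on $Z$ that has full support and is invariant under transposition. CEL take $\nu=\lambda\otimes\lambda$. Facing $(x,y)$, Bob picks $x$ with probability $(1+s(x,y))/2$, independently across problems.

The *signal* $s:Z\to[-1,1]$ is a Borel function with $s(z^\top)=-s(z)$. It is *admissible* for $\succeq^*$ if $s>0$ on $\succ^*$, and it has *margin* $h\in(0,1]$ if $s\ge h$ on $\succ^*$. Behavior at ties is unrestricted. The records are independent with law $\mu=(1+s)\nu$, and we say that $\succeq^*$ *generates* $\mu$. Let $T_n(A)$ be the number of the first $n$ records that lie in $A$.

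An *estimator* maps the first $n$ records measurably to a preference $\succeq_n$. It is *consistent on* $\mathcal P$ if $\rho(\succeq_n,\succeq^*)\to0$ in probability for every ${\succeq^*}\in\mathcal P$ and every admissible signal.

Given $\mathcal P$, $\nu$ and $h$, the *sample complexity* $N(\eta,\delta)$ is the least $n$ for which some estimator satisfies
$$\Pr\big(\rho(\succeq_n,\succeq^*)<\eta\big)\ge1-\delta$$
for every ${\succeq^*}\in\mathcal P$ and every signal with margin $h$. Lower bounds on $N$ therefore apply to all estimators, including those that know $\nu$ and $h$.

## 3. Main results

### 3.1. Convergence in revealed preference models

Call ${\succeq_n}\in\mathcal P$ a *nearest rationalization* if it rationalizes $R_n$ and $\rho(\succeq_n,R_n)$ is within $1/n$ of the infimum over all rationalizations in $\mathcal P$.

**Theorem 1.** *Let $\mathcal P$ be any class of preferences, and let ${\succeq^*}\in\mathcal P$ be locally strict. For every dense design, every sequence of nearest rationalizations converges to $\succeq^*$ in $\rho$.*

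The proof is in Appendix A. The idea is that the raw data $R_n$ already converge to $\succeq^*$, so Alice only has to stay near them.

### 3.2. Convergence in statistical preference models

With errors, the records spread over all of $Z$, and Alice must first filter them. For each $j\ge1$, fix a finite set $E_j\subseteq X$ such that every alternative is at distance less than $2^{-j}$ from $E_j$. The *test balls of level $j$* are the balls $B(w,2^{-j})$ with $w\in E_j\times E_j$. For $\delta\in(0,1]$, let
$$L_j=\ln\big(2^{j+1}|E_j|^2/\delta\big).$$
A test ball $B$ of level $j$ is *significant* if
$$\sqrt{T_n(B)}-\sqrt{T_n(B^\top)}\ge2\sqrt{L_j}.$$
Only finitely many balls are significant, because $L_j\to\infty$. Let $f_n(z)$ be the minimum of $1$, of $\operatorname{dist}(z,\partial)$, and of the numbers $\operatorname{dist}(z,w)+2^{-j}$ over all significant balls $B(w,2^{-j})$.

The *distance-fitting estimator* selects ${\succeq_n}\in\mathcal P$ such that
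$$\|D_{\succeq_n}-f_n\|\le2\inf_{{\succeq}\in\mathcal P}\|D_\succeq-f_n\|.\tag{1}$$
Such a preference exists. The infimum is positive, since $f_n(x,x)>0=D_\succeq(x,x)$. We let the selection depend only on the finite set of significant balls, which makes it measurable. The estimator uses no information about $\nu$ or $s$.

**Theorem 2.** *Let $\mathcal P$ be any class of preferences, and let ${\succeq^*}\in\mathcal P$ be locally strict. For every $\nu$ and every admissible signal, the distance-fitting estimator with $\delta=n^{-2}$ satisfies $\rho(\succeq_n,\succeq^*)\to0$ almost surely.*

The proof is in Appendix B. Compared with Theorem 2 of CEL, we drop closedness of $\mathcal P$, local strictness of its other members, local compactness and complete metrizability of $X$, and the assumption that indifference has probability zero. The convergence is almost sure rather than in probability.

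A change of estimator is unavoidable. When Bob makes no errors, the Kemeny minimizers used by CEL are exactly the rationalizations, and Section S.1 of their supplement shows that these can converge to complete indifference.

A transitive, locally nonsatiated preference is locally strict: if $x\succeq y$, then some $x'$ near $x$ has $x'\succ x$, and hence $x'\succ y$. Theorems 1 and 2 thus give the following.

**Corollary 1.** *In both models, every continuous, transitive, locally nonsatiated preference on $X$ is recovered by estimates that have these same properties.*

For example, $X$ may be the space $\mathbb R_+^{\mathbb N}$ of consumption streams, or the space of all lotteries on $\mathbb R$ with the weak topology.

The one remaining hypothesis cannot be relaxed.

**Proposition 1.** *Every preference $\succeq$ contains a locally strict preference $\succeq'$, and any data generated by $\succeq'$, in either model, can also be generated by $\succeq$. Hence no estimator is consistent on a class that properly contains the class of all locally strict preferences.*

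The proof is in Appendix C. In particular, let $\mathcal P$ be the class of all preferences. Then the distance-fitting estimator converges to $\succeq^*$ for all admissible signals if and only if $\succeq^*$ is locally strict.

### 3.3. The role of closedness

Two preferences $\succeq$ and $\succeq'$ *conflict* if the open set ${\succ}\cap{\prec'}$ is nonempty. Equivalently, ${\succeq}\cap{\succeq'}$ is not complete. A class is *identified* if any two distinct members conflict.

Identification is necessary for recovery, since Bob could otherwise choose in accordance with two preferences at once. Every class of locally strict preferences is identified: absence of conflict means ${\succ}\subseteq{\succeq'}$ and ${\succ'}\subseteq{\succeq}$, and taking closures gives ${\succeq}={\succeq'}$.

**Theorem 3.** *Let $X$ be locally compact. Suppose that $\mathcal P$ is closed, or that its members are locally strict. Let $\bar{\mathcal P}$ be its closure.*

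*(a) The following are equivalent.*

- *For every ${\succeq^*}\in\mathcal P$, every dense design and every way of breaking ties, every sequence of rationalizations in $\mathcal P$ converges to $\succeq^*$.*
- *Each member of $\mathcal P$ conflicts with every other member of $\bar{\mathcal P}$.*

*(b) The sample complexity $N(\eta,\delta)$ is finite for all $\nu$, $h$ and $\eta,\delta>0$ if and only if $\bar{\mathcal P}$ is identified.*

The proof is in Appendix D. For a closed class, both conditions reduce to identification. As in Theorem 1 of CEL, one then need not postulate Bob's preference: if every $R_n$ is rationalized in $\mathcal P$, any cluster point of the rationalizations can serve as $\succeq^*$.

Theorem 3 covers preferences with thick indifference. On $\mathbb R^d$, consider the semiorders (Luce, 1956) defined by $x\succeq_v y$ if $v\cdot x\ge v\cdot y-1$, where $v$ is a Euclidean unit vector. None is locally strict. The class is closed, and $\succeq_v$ and $\succeq_{v'}$ conflict when $x-y$ is a large multiple of $v-v'\neq0$. So all rationalizations converge, and the sample complexity is finite.

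### 3.4. Sample sizes

Let $\omega(\eta)$ be the least probability that a random problem exhibits a conflict between two preferences at distance $\eta$ or more:
$$\omega(\eta)=\inf\{2\nu({\succ}\cap{\prec'}):{\succeq},{\succeq'}\in\mathcal P,\ \rho(\succeq,\succeq')\ge\eta\}.$$
Define
$$J(\eta)=-\ln\Big(1-\big(1-\sqrt{1-h^2}\big)\,\omega(\eta)\Big).$$

**Theorem 4.** *Let $X$ be locally compact, and let $\mathcal P$ be closed and identified. Suppose that two members of $\mathcal P$ are at distance at least $2\eta>0$. Then $\omega(\eta)>0$ and*
$$\frac1{J(2\eta)}\le\liminf_{\delta\to0}\frac{N(\eta,\delta)}{\ln(1/\delta)}\le\limsup_{\delta\to0}\frac{N(\eta,\delta)}{\ln(1/\delta)}\le\frac1{J(\eta)}.$$

The proof is in Appendix E. To compare with Theorem 3 of CEL, suppose that ties have probability zero and that $s=h$ on all strict comparisons. Their quantity $r(\eta)$ is then $h\omega(\eta)/2$, so their bound, which needs finite VC dimension, is of order $h^{-2}\omega(\eta)^{-2}\ln(1/\delta)$. Since $J\ge h^2\omega/2$, Theorem 4 gives order $h^{-2}\omega(\eta)^{-1}\ln(1/\delta)$ as $\delta\to0$, whatever the VC dimension.

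For a bound that is explicit in all parameters, we quantify local strictness. A preference is *$(\varepsilon,r)$-strict* if, for every $z\in{\succeq}$ with $\operatorname{dist}(z,\partial)>\varepsilon$, there is $w\in Z$ with
$$\operatorname{dist}(z,w)+r\le\varepsilon\qquad\text{and}\qquad B(w,r)\subseteq{\succ}.$$

**Proposition 2.** *Let ${\succeq^*}\in\mathcal P$ be $(\varepsilon,r)$-strict, with $0<r\le1$. Suppose that $s$ is admissible, and that $s(z)\ge g>0$ whenever $B(z,r/2)\subseteq{\succ^*}$. Let $j$ be the least integer with $2^{-j}\le r/4$, and let $m_j>0$ be the least $\nu$-measure of a test ball of level $j$. If*
$$n\ge\frac{16L_j}{g^2m_j},$$
*then the distance-fitting estimator satisfies $\rho(\succeq_n,\succeq^*)\le3\varepsilon$ with probability at least $1-\delta$.*

*If $X$ is locally compact and $\mathcal P$ is a closed class of locally strict preferences, then for each $\varepsilon>0$ there is one $r>0$ for which all members of $\mathcal P$ are $(\varepsilon,r)$-strict.*

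The proof is in Appendix B. The bound involves the covering numbers of the space of alternatives, and no measure of the size of the class of preferences.

## 4. Application to monotone preferences

Let $X=(0,1)^d$ with the maximum metric, let $\nu$ be Lebesgue measure, and let $E_j$ be the set of centers of the dyadic cubes of side $2^{-j}$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

### 4.1. Commodity spaces

A preference is *strictly monotone* if $x\gg y$ implies $x\succ y$. It is *Grodal-transitive* if $x\succeq y\succ y'\succeq x'$ implies $x\succeq x'$ (Grodal, 1974). Preferences with both properties form the main nonparametric example in CEL. For $d\ge2$ the class has infinite VC dimension, as the construction in Appendix F shows, so their rate theorem does not apply.

We allow Bob's choices to become almost random near indifference. For $k\ge0$, let $N_k(\eta,\delta)$ be defined like $N(\eta,\delta)$, but over all signals that satisfy
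$$s(z)\ge h\operatorname{dist}(z,Z\setminus{\succ^*})^k\qquad\text{for all }z\in{\succ^*}.\tag{2}$$
Thus $N_0=N$.

**Theorem 5.** *Let $d\ge2$ and $k\ge0$. Suppose that all members of $\mathcal P$ are strictly monotone and Grodal-transitive, and that $\mathcal P$ contains every preference with a continuous, strictly increasing utility function. Then, for all $h\in(0,1]$, $\delta\in(0,1/2]$ and $\eta\in(0,\eta_0]$,*
$$N_k(\eta,\delta)\asymp\frac1{h^2\eta^{2d+2k}}\ln\frac1{\eta\delta}.$$
*The constants and $\eta_0>0$ depend only on $d$ and $k$. The distance-fitting estimator attains the upper bound.*

The proof is in Appendix F. The exponent involves $2d$, the dimension of the space of pairs, although a utility function has only $d$ arguments. Assuming full transitivity and a utility representation does not improve the rate.

### 4.2. Weaker forms of local strictness

Monotone, Grodal-transitive preferences are $(\varepsilon,\varepsilon/2)$-strict. Proposition 2 remains sharp when the radius is a higher power of $\varepsilon$.

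**Theorem 6.** *Let $d\ge1$, $\alpha>1$ and $\kappa\in(0,1/4]$. Let $\mathcal P$ be the class of preferences that are $(\varepsilon,\kappa\varepsilon^\alpha)$-strict for all $\varepsilon\in(0,1)$. Then, for all $h\in(0,1]$, $\delta\in(0,1/2]$ and $\eta\in(0,\eta_0]$,*
$$N(\eta,\delta)\asymp\frac1{h^2\eta^{2d\alpha}}\ln\frac1{\eta\delta}.$$
*The constants and $\eta_0>0$ depend only on $d$, $\alpha$ and $\kappa$. The distance-fitting estimator attains the upper bound.*

The proof is also in Appendix F. Proposition 2 allows Alice to run the estimator over the class of all preferences. That single procedure attains the rates of Theorems 5 and 6 without knowledge of $h$, $k$, $\alpha$ or $\kappa$.

## 5. Concluding discussion

### 5.1. On identification

Identification suffices for recovery in closed classes on locally compact spaces, and in classes of locally strict preferences. One might hope that it always suffices. We give the exact criterion for an arbitrary class, and then a counterexample.

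Fix $\nu$. Let $\mathcal M$ be the set of laws $\mu$ generated by members of $\mathcal P$, with the topology of weak convergence.

**Proposition 3.** *An estimator that is consistent on $\mathcal P$ exists if and only if, for every $\eta>0$, the set $\mathcal M$ is a countable union of relatively closed sets $F$ with the following property: any two members of $\mathcal P$ that generate laws in $F$ are within distance $\eta$. The estimator can then be chosen to take values in $\mathcal P$ and to converge almost surely.*

The proof is in Appendix G.

For the counterexample, let $X=[0,1]\cup[2,3]$, with $\operatorname{dist}(x,y)=|x-y|/3$ and $\nu$ uniform. For $\theta\in[0,1]$, let $u_\theta(x)=-|x-\theta|$ on $[0,1]$. On $[2,3]$, let $u_\theta(x)=x$ if $\theta$ is rational, and $u_\theta(x)=2$ otherwise. The resulting preferences are continuous and transitive, and any two conflict because their peaks in $[0,1]$ differ.

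Suppose Bob makes no errors and always picks the larger of two points in $[2,3]$. His law $\mu_\theta$ is continuous in $\theta$. By Baire's theorem, in any countable closed cover of $\mathcal M$ some set contains $\mu_\theta$ for a whole interval of values of $\theta$. But $D_\succeq(2,3)$ equals $1/6$ for rational $\theta$ and $0$ for irrational $\theta$. So this identified class has no consistent estimator.

### 5.2. On the limits of the results

For an arbitrary closed class, Theorem 4 describes only the regime in which $\eta$ is fixed and $\delta\to0$. It does not subsume Theorem 3 of CEL, which is uniform in $\eta$ for VC classes and requires no margin. We determine the joint dependence on $\eta$, $\delta$ and $h$ only for the classes of Section 4, and only up to constants.

For non-closed classes, the necessity in Theorem 3 uses a design and a sampling measure adapted to the class. We do not address the cost of computing (1), or whether the Kemeny estimator also attains the rate of Theorem 5.

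## Appendix A. Proof of Theorem 1

The set $\bigcup_nR_n$ lies in $\succeq^*$. It contains every pair of the design, in either order, that belongs to $\succ^*$. Since $\succ^*$ is open and the design is dense, $\bigcup_nR_n$ is dense in $\succ^*$, and hence in $\succeq^*$.

Therefore $D_{R_n}$ decreases pointwise to $D_{\succeq^*}$ on the compact space $\bar Z$. By Dini's theorem, $\rho(R_n,\succeq^*)\to0$. As $\succeq^*$ is itself a rationalization in $\mathcal P$,
$$\rho(\succeq_n,\succeq^*)\le\rho(\succeq_n,R_n)+\rho(R_n,\succeq^*)\le2\rho(R_n,\succeq^*)+1/n\to0.\qquad\square$$

## Appendix B. Proofs of Theorem 2 and Proposition 2

For a Borel set $B$ with $\nu(B)>0$, let $\bar s(B)=\nu(B)^{-1}\int_Bs\,d\nu$. By symmetry,
$$\mu(B)=(1+\bar s(B))\,\nu(B),\qquad\mu(B^\top)=(1-\bar s(B))\,\nu(B).\tag{3}$$
Call a test ball $B$ of level $j$ *detectable* if $\bar s(B)>0$ and $n\,\bar s(B)^2\nu(B)\ge16L_j$.

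**Lemma 1.** *Let ${\succeq^*}\in\mathcal P$, and let $s$ be admissible. Suppose that every $z\in{\succeq^*}$ with $\operatorname{dist}(z,\partial)>\varepsilon$ has a detectable ball $B(w,2^{-j})$ with $\operatorname{dist}(z,w)+2^{-j}\le\varepsilon$. Then $\rho(\succeq_n,\succeq^*)\le3\varepsilon$ with probability at least $1-\delta$.*

*Proof.* If $T$ is binomial with parameters $n$ and $p$, then
$$\Pr\big(|\sqrt T-\sqrt{np}|\ge t\big)\le2e^{-t^2}$$
(Okamoto, 1958). This follows from Chernoff's bound, because the relative entropy between Bernoulli laws with means $a$ and $p$ is at least $(\sqrt a-\sqrt p)^2$. Since $\sum_j2|E_j|^2e^{-L_j}=\delta$, with probability at least $1-\delta$ we have
$$\big|\sqrt{T_n(B)}-\sqrt{n\mu(B)}\big|<\sqrt{L_j}\tag{4}$$
for all $j$ and all test balls $B$ of level $j$. Work on this event, and note that the transpose of a test ball is a test ball of the same level.

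If $B=B(w,2^{-j})$ is significant, then (4) gives $\mu(B)>\mu(B^\top)$, so $\bar s(B)>0$. Since $s<0$ outside $\succeq^*$, the ball meets $\succeq^*$. Hence $D_{\succeq^*}(z)\le\operatorname{dist}(z,w)+2^{-j}$ for every $z$, and it follows that $D_{\succeq^*}\le f_n$.

If $B$ is detectable, then (3) and the inequality $\sqrt{1+a}-\sqrt{1-a}\ge a$ on $[0,1]$ give
$$\sqrt{n\mu(B)}-\sqrt{n\mu(B^\top)}\ge4\sqrt{L_j}.$$
By (4), $B$ is significant. The hypothesis then implies $f_n\le\varepsilon$ on ${\succeq^*}\cup\partial$. As $f_n$ is $1$-Lipschitz, $f_n\le D_{\succeq^*}+\varepsilon$ everywhere.

So $\|D_{\succeq^*}-f_n\|\le\varepsilon$. By (1), $\|D_{\succeq_n}-f_n\|\le2\varepsilon$, and the triangle inequality finishes the proof. $\square$

*Proof of Theorem 2.* Fix $\varepsilon>0$. By total boundedness, $\succeq^*$ is covered by finitely many balls of radius $\varepsilon/2$ with centers $z_i\in{\succeq^*}$. Since $\succ^*$ is open and dense in $\succeq^*$, there are test balls $B_i=B(w_i,2^{-j_i})\subseteq{\succ^*}$ with $\operatorname{dist}(z_i,w_i)+2^{-j_i}\le\varepsilon/2$.

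Full support and admissibility give $\nu(B_i)>0$ and $\bar s(B_i)>0$. With $\delta=n^{-2}$ we have $L_{j_i}=O(\ln n)$, so all the $B_i$ are detectable for large $n$. By Lemma 1, $\Pr(\rho(\succeq_n,\succeq^*)>3\varepsilon)\le n^{-2}$ for large $n$. Apply the Borel–Cantelli lemma, and let $\varepsilon\to0$ along a sequence. $\square$

*Proof of Proposition 2.* Let $z$ and $w$ be as in the definition of $(\varepsilon,r)$-strictness. Choose $w'\in E_j\times E_j$ with $\operatorname{dist}(w,w')<2^{-j}$. The test ball $B(w',2^{-j})$ lies in $B(w,r/2)$, so $s\ge g$ on it, and it is detectable. Also,
$$\operatorname{dist}(z,w')+2^{-j}\le\operatorname{dist}(z,w)+r/2\le\varepsilon.$$
Lemma 1 gives the first claim.

For the second claim, the set of pairs $(\succeq,z)$ with ${\succeq}\in\mathcal P$, $z\in{\succeq}$ and $\operatorname{dist}(z,\partial)\ge\varepsilon$ is compact. For each such pair there are $w$ and $r>0$ such that $\operatorname{dist}(z,w)+r<\varepsilon$ and the closed ball of radius $r$ around $w$ is a compact subset of $\succ$. These conditions persist in a neighborhood of $(\succeq,z)$. Take a finite subcover, and the least of the corresponding radii. $\square$

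## Appendix C. Proof of Proposition 1

**Lemma 2.** *Let $W\subseteq Z$ be open, with $W\cap W^\top=\varnothing$ and $W\cup W^\top$ dense. Then the closure of $W$ in $Z$ is a locally strict preference whose strict part contains $W$.*

*Proof.* Density gives completeness. The open set $W$ misses $W^\top$, and therefore misses its closure. So $W$ lies in the strict part, which is consequently dense in the closure of $W$. $\square$

Given $\succeq$, Zorn's lemma yields a maximal open set $W\supseteq{\succ}$ with $W\cap W^\top=\varnothing$. Suppose that $W\cup W^\top$ is not dense. Since $X$ has no isolated points, the complement of $W\cup W^\top$ then contains a nonempty open box $U\times V$ with $U\cap V=\varnothing$. Adding this box to $W$ contradicts maximality.

By Lemma 2, the closure $\succeq'$ of $W$ is locally strict and ${\succ}\subseteq{\succ'}$. Thus ${\succeq'}\subseteq{\succeq}$, and every signal admissible for $\succeq'$ is admissible for $\succeq$. If $\succeq$ is not locally strict, the two preferences are distinct, and no estimator can converge to both on the same data. $\square$

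## Appendix D. Proof of Theorem 3

*Sufficiency.* For (a), let ${\succeq}\in\bar{\mathcal P}$ be a cluster point of a sequence of rationalizations. It contains every $R_n$. As in Appendix A, $\bigcup_nR_n$ contains a dense subset of $\succ^*$, so ${\succ^*}\subseteq{\succeq}$. The two preferences therefore do not conflict, and ${\succeq}={\succeq^*}$ by hypothesis. Compactness of $\bar{\mathcal P}$ gives convergence.

For (b), there is nothing to prove if $\bar{\mathcal P}$ is a singleton. Otherwise apply Theorem 4 to $\bar{\mathcal P}$ for small $\eta$, and use the monotonicity of $N$ in $\eta$ and $\delta$.

*Necessity* rests on the following lemma.

**Lemma 3.** *Under the hypotheses of Theorem 3, suppose that ${\succeq},{\succeq'}\in\bar{\mathcal P}$ do not conflict. Then there are points $z_1,z_2,\ldots$ off the diagonal, distinct as unordered pairs and forming a dense design, and there are sequences ${\succeq_m}\to{\succeq}$ and ${\succeq'_m}\to{\succeq'}$ in $\mathcal P$, such that*
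$$z_1,\dots,z_m\in{\succeq_m}\cap{\succeq'_m}\qquad\text{for all }m.$$
*If ${\succeq}\in\mathcal P$, one may take ${\succeq_m}={\succeq}$ for all $m$.*

*Proof.* Start with sequences in $\mathcal P$ that converge to $\succeq$ and $\succeq'$, choosing each to be constant if its limit belongs to $\mathcal P$. Let $W_1,W_2,\ldots$ be a base of nonempty open subsets of $Z$. The set $A={\succeq}\cap{\succeq'}$ is closed and complete. Hence there is a nonempty open set $V_j\subseteq A$ contained in $W_j$ or in $W_j^\top$: take $V_j=W_j$ if $W_j\subseteq A$, and $V_j=(W_j\setminus A)^\top$ otherwise.

Let $I\subseteq\mathbb N$ be infinite. We claim that the points of $V_j$ that belong to $\succeq_m$ for infinitely many $m\in I$ form a residual subset of $V_j$. This is clear if the sequence is constant. Otherwise $\mathcal P$ is not closed, so each $\succeq_m$ is locally strict. Every nonempty open subset of $V_j\subseteq{\succeq}$ meets $\succeq_m$ for all large $m$, and therefore meets $\succ_m$. So for each $l$ the open set $\bigcup_{m\in I,\,m\ge l}{\succ_m}$ meets $V_j$ densely, which proves the claim. The same holds for the primed sequence.

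Now proceed inductively from $I_0=I'_0=\mathbb N$. The space $V_j$ is locally compact, hence a Baire space, and the diagonal and finite sets are nowhere dense. So we can choose $z_j\in V_j$ off the diagonal, distinct from all earlier points and their transposes, such that
$$I_j=\{m\in I_{j-1}:z_j\in{\succeq_m}\}\qquad\text{and}\qquad I'_j=\{m\in I'_{j-1}:z_j\in{\succeq'_m}\}$$
are both infinite. Each $W_j$ contains $z_j$ or $z_j^\top$, so the design is dense. Passing to diagonal subsequences completes the proof. $\square$

For (a), suppose that ${\succeq^*}\in\mathcal P$ does not conflict with some other ${\succeq'}\in\bar{\mathcal P}$. Apply Lemma 3 with ${\succeq}={\succeq^*}$. Bob can then produce the records $z_1,z_2,\ldots$. The preferences $\succeq'_n$ rationalize them and converge to ${\succeq'}\ne{\succeq^*}$.

For (b), apply Lemma 3 to two distinct members $\succeq$ and $\succeq'$ of $\bar{\mathcal P}$ that do not conflict. Let $\nu$ put mass $2^{-j-1}$ on each of $z_j$ and $z_j^\top$. It has full support. For $\succeq_m$, use the signal equal to $1$ on ${\succ_m}\cup\{z_1,\dots,z_m\}$, to $-1$ on the transpose of this set, and to $0$ elsewhere. Do the same for $\succeq'_m$.

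Both signals have margin $1$, and the resulting laws of $n$ records differ in total variation by at most $n2^{-m}$. Put $\eta=\rho(\succeq,\succeq')/3$. For large $m$, no estimate is at distance less than $\eta$ from both $\succeq_m$ and $\succeq'_m$. If $n=N(\eta,\delta)$ were finite, we would have $2(1-\delta)\le1+n2^{-m}$ for all large $m$. Hence $N(\eta,\delta)=\infty$ for $\delta<1/2$. $\square$

## Appendix E. Proof of Theorem 4

Write $c_h=1-\sqrt{1-h^2}$.

*Upper bound.* Fix $\gamma\in(0,1)$. For each pair in $\mathcal P$ at distance at least $\eta$, choose a compact set $K\subseteq{\succ}\cap{\prec'}$ with
$$\nu(K)\ge(1-\gamma)\,\nu({\succ}\cap{\prec'})>0.$$
The inclusion persists for nearby pairs, and the set of pairs at distance at least $\eta$ is compact. So there are finitely many of these sets, $K_1,\dots,K_M$, such that ${\succ}\cap{\prec'}$ contains one of them for every such pair. It follows that $\omega(\eta)\ge2\min_i\nu(K_i)>0$. By construction, $2\nu(K_i)\ge(1-\gamma)\omega(\eta)$ for all $i$.

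Say that a preference *passes* if $T_n(K)>T_n(K^\top)$ for each $K\in\{K_1,K_1^\top,\dots,K_M,K_M^\top\}$ contained in its strict part. Two members of $\mathcal P$ that pass are at distance less than $\eta$, since otherwise they would require opposite inequalities for some $K_i$. Let the estimator select a member of $\mathcal P$ that passes, if there is one, as a function of the counts.

It remains to bound the probability that $\succeq^*$ fails. Let $K\subseteq{\succ^*}$ be one of the listed sets, and put $a=\mu(K)$ and $b=\mu(K^\top)$, so that $a\ge b$. By Markov's inequality,
$$\Pr\big(T_n(K)\le T_n(K^\top)\big)\le\inf_{t\ge0}\big(1-a-b+ae^{-t}+be^t\big)^n=\big(1-(\sqrt a-\sqrt b)^2\big)^n.$$
By (3) and the margin condition,
$$(\sqrt a-\sqrt b)^2=2\nu(K)\Big(1-\sqrt{1-\bar s(K)^2}\Big)\ge(1-\gamma)\,c_h\,\omega(\eta).$$
So $\succeq^*$ fails with probability at most $M\big(1-(1-\gamma)c_h\omega(\eta)\big)^n$. Let $\delta\to0$, and then $\gamma\to0$.

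*Lower bound.* Take ${\succeq},{\succeq'}\in\mathcal P$ at distance at least $2\eta$. Let $C={\succ}\cap{\prec'}$ and $p=2\nu(C)$. Set $s=h$ and $s'=-h$ on $C$, with opposite values on $C^\top$. Outside $C\cup C^\top$, let both signals equal $1$ on ${\succ}\cup{\succ'}$, $-1$ on its transpose, and $0$ elsewhere. This is well defined, and $s$ and $s'$ have margin $h$ for $\succeq$ and $\succeq'$ respectively. Let $\mu$ and $\mu'$ be the two laws.

An estimator with accuracy $\eta$ and confidence $1-\delta$ yields a test between $\mu^n$ and $\mu'^n$ whose two error probabilities sum to at most $2\delta$. By the theorem of Chernoff (1952), the least possible sum is $\beta^{n+o(n)}$, where
$$\beta=\inf_{0<t<1}\int(1+s)^t(1+s')^{1-t}\,d\nu=1-p+p\sqrt{1-h^2}=1-c_hp.$$
The infimum is attained at $t=1/2$, by symmetry and convexity. If $\beta>0$, the least sum is positive for every $n$, so $N(\eta,\delta)\to\infty$ as $\delta\to0$ and
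$$\liminf_{\delta\to0}\frac{N(\eta,\delta)}{\ln(1/\delta)}\ge\frac1{-\ln\beta}.$$
If $\beta=0$, this bound is trivial. Let $p$ approach $\omega(2\eta)$. $\square$

## Appendix F. Proofs of Theorems 5 and 6

### F.1. Upper bounds

Let $\succeq$ be strictly monotone and Grodal-transitive. Suppose that $x\succeq y$, $x'\gg x$ and $y\gg y'$. If $y'\succeq x'$, then $y'\succeq x'\succ x\succeq y$ gives $y'\succeq y$, contradicting monotonicity. So $x'\succ y'$. Taking $w=(x+\frac\varepsilon2\mathbf1,\,y-\frac\varepsilon2\mathbf1)$ shows that $\succeq$ is $(\varepsilon,\varepsilon/2)$-strict.

Apply Proposition 2 with $\varepsilon=\eta/4$. For Theorem 5, take $r=\varepsilon/2$ and $g=h(r/2)^k$. For Theorem 6, take $r=\kappa\varepsilon^\alpha$ and $g=h$. In both cases
$$2^{-j}>r/8,\qquad|E_j|=2^{jd},\qquad m_j\ge2^{-2jd}.$$
So a constant multiple of $g^{-2}r^{-2d}\ln(1/(r\delta))$ observations suffices, which gives both upper bounds.

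### F.2. A lower bound for independent comparisons

**Lemma 4.** *Let $Q_1,Q_1^\top,\dots,Q_M,Q_M^\top$ be disjoint Borel sets, each of $\nu$-measure $p\le1/4$, and let $g\in(0,1]$. For $\theta\in\{0,1\}^M$, let $s_\theta$ be a signal that equals $(2\theta_i-1)g$ on $Q_i$ and does not depend on $\theta$ outside these $2M$ sets. Suppose that some rule finds $\theta$ from $n$ records with probability at least $1-\delta\ge1/2$, for every $\theta$. Then*
$$n\ge\frac1{4pg^2}\ln\frac M{8\delta}.$$

*Proof.* Draw $\theta$ uniformly and condition on the unordered problems, whose law does not depend on $\theta$. Let $n_i$ be the number of problems in $Q_i\cup Q_i^\top$. The coordinates of $\theta$ are independent given the records. So the best probability of finding $\theta$ is the product of the best probabilities of finding each $\theta_i$.

For two equally likely laws $P$ and $P'$, the least error probability is
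$$\tfrac12\int\min(dP,dP')\ge\tfrac14\Big(\int\sqrt{dP\,dP'}\Big)^2,$$
by the Cauchy–Schwarz inequality. For $\theta_i$, the right side is $\frac14(1-g^2)^{n_i}$, with $0^0=1$.

The coordinates of a multinomial vector are negatively associated (Joag-Dev and Proschan, 1983). In particular, the expectation of a product of nonnegative nondecreasing functions of distinct coordinates is at most the product of the expectations. Therefore
$$1-\delta\le\mathrm E\prod_i\Big(1-\tfrac14(1-g^2)^{n_i}\Big)\le\Big(1-\tfrac14(1-2pg^2)^n\Big)^M\le\exp\Big(-\tfrac M4e^{-4pg^2n}\Big).$$
The last step uses $1-t\ge e^{-2t}$ for $0\le t\le1/2$. Since $-\ln(1-\delta)\le2\delta$, the claim follows. $\square$

In both constructions below, $Q_i$ is a cube with center $w_i$, and the preference $\succeq_\theta$ satisfies
$$D_{\succeq_\theta}(w_i)=0\ \text{ if }\theta_i=1,\qquad D_{\succeq_\theta}(w_i)\ge2\eta\ \text{ if }\theta_i=0.\tag{5}$$
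Any estimate $\succeq_n$ at distance less than $\eta$ from $\succeq_\theta$ then reveals $\theta$, because $\theta_i=1$ exactly when $D_{\succeq_n}(w_i)<\eta$. In both constructions we also have $M\asymp1/\eta$, so for small $\eta$,
$$\ln\frac M{8\delta}\ge\frac12\ln\frac1{\eta\delta}.$$

### F.3. Lower bound in Theorem 5

Let $m$ be the largest even integer at most $1/(8\eta)$. Partition $X$ into half-open cells of side $1/m$, indexed by $c\in\{0,\dots,m-1\}^d$, and let $|c|$ be the sum of the coordinates of $c$. For $0\le i<M=m/2$, consider the cells
$$a_i=(2i+1,\,2i,\,0,\dots,0),\qquad b_i=(2i,\,2i+1,\,0,\dots,0),$$
and let $Q_i=a_i\times b_i\subseteq Z$. Define an integer-valued function $V_\theta$, constant on cells, by
$$V_\theta(a_i)=3|a_i|+1+\theta_i,\qquad V_\theta(b_i)=3|b_i|+2-\theta_i,$$
and $V_\theta(c)=3|c|$ for every other cell.

This function is nondecreasing on $X$. It ranks $a_i$ above $b_i$ when $\theta_i=1$, and below $b_i$ when $\theta_i=0$. No other comparison between cells depends on $\theta$.

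For $0<\gamma\le1/(4m)$, let $\succeq_\theta$ be represented by
$$u_\theta(x)=\int_{(0,1)^d}V_\theta\big((1-\gamma)x+\gamma t\big)\,dt+\frac1d\sum_{l=1}^dx_l.$$
This function is continuous and strictly increasing, so ${\succeq_\theta}\in\mathcal P$.

Call $x$ *inner* if it is at distance more than $\gamma$ from the boundary of its cell. At inner points, $u_\theta(x)=V_\theta(x)+d^{-1}\sum_lx_l$, and the last term lies in $(0,1)$. So pairs of inner points are ranked first by $V_\theta$ and then by the sum of coordinates.

If $\theta_i=1$, it follows that $w_i\in{\succeq_\theta}$. If $\theta_i=0$, the ball of radius $1/(2m)-\gamma\ge2\eta$ around $w_i$ misses ${\succeq_\theta}\cup\partial$. This is (5). It also shows that $\mathcal P$ shatters the $M$ centers, so its VC dimension is infinite.

Put $g=hm^{-k}$. Give Bob the signal equal to $(2\theta_i-1)g$ on inner pairs in $Q_i$, to the opposite value on their transposes, and to the sign of $u_\theta(x)-u_\theta(y)$ elsewhere. Every point of $Q_i\cup Q_i^\top$ is within $1/m$ of the diagonal, which lies outside $\succ_\theta$. Hence (2) holds.

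On inner pairs this signal agrees with a signal $s_\theta$ of the form required in Lemma 4, and $s_\theta$ does not depend on $\gamma$. The measure of the remaining pairs tends to zero as $\gamma\to0$. Thus an estimator that succeeds with probability $1-\delta$ for every $\gamma$ also finds $\theta$ with probability at least $1-\delta$ under $s_\theta$. Lemma 4, with $p=m^{-2d}$, gives
$$N_k(\eta,\delta)\ge\frac{m^{2d+2k}}{4h^2}\ln\frac M{8\delta},$$
as required. $\square$

### F.4. Lower bound in Theorem 6

Let $\tau=2\eta$, and define the $1$-Lipschitz function $\phi(x,y)=(x_1-y_1)/2$. Choose $\ell$, the reciprocal of an integer, with
$$4\kappa(8\tau)^\alpha\le\ell\le8\kappa(8\tau)^\alpha.$$
For small $\eta$ this is possible, and $\ell\le\tau/4$ because $\alpha>1$.

Divide $Z$ by a grid into open cells of side $\ell$. Select $M\asymp1/\eta$ cells $Q_i$ on which $-2\tau\le\phi\le-\tau$, with centers $w_i$ at distance at least $2\tau$ from each other and from $\partial$. Such cells can be found along a segment in the hyperplane $\phi=-3\tau/2$.

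The nonempty intersections of cells with $\{\phi>0\}$ are whole cells or half-cells. Let $W_\theta$ be their union, with $Q_i^\top$ replaced by $Q_i$ whenever $\theta_i=1$. By Lemma 2, the closure $\succeq_\theta$ of $W_\theta$ is a preference, and $W_\theta\subseteq{\succ_\theta}$. The choice of the $Q_i$ gives (5).

We check that ${\succeq_\theta}\in\mathcal P$. Let $z=(x,y)\in{\succeq_\theta}$, with $\operatorname{dist}(z,\partial)>\varepsilon$. Then $z$ lies in the closure of one of the cells or half-cells that make up $W_\theta$. That piece is open and convex, and it contains a ball $B(w,\ell/4)$ with $\operatorname{dist}(z,w)+\ell/4\le\ell$. There are three cases.

- If $\varepsilon\le\ell$, contract this ball toward $z$ by the factor $\varepsilon/\ell$. This gives a suitable ball of radius $\varepsilon/4\ge\kappa\varepsilon^\alpha$.
- If $\ell\le\varepsilon\le8\tau$, use the ball itself, since $\ell/4\ge\kappa\varepsilon^\alpha$.
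- If $\varepsilon\ge8\tau$, raise $x_1$ and lower $y_1$ by $3\varepsilon/4$, and take the ball of radius $\varepsilon/4$ around the resulting point. Since $\phi\ge-2\tau$ on $\succeq_\theta$, we have $\phi>\varepsilon/2-2\tau\ge2\tau$ on this ball. Its transpose therefore misses $\succeq_\theta$, so the ball lies in $\succ_\theta$.

Finally, let $s_\theta$ equal $(2\theta_i-1)h$ on $Q_i$, the opposite value on $Q_i^\top$, and the sign of $\phi$ elsewhere. After adjustment on the boundaries of the pieces, which form a null set, this signal has margin $h$ for $\succeq_\theta$. Lemma 4, with $g=h$ and $p=\ell^{2d}\asymp\eta^{2d\alpha}$, gives the bound. $\square$

## Appendix G. Proof of Proposition 3

*Necessity.* For bounded Borel $\psi$ on $Z^n$, the map $\mu\mapsto\int\psi\,d\mu^n$ is continuous on $\mathcal M$. This is clear when $\psi$ is continuous. It extends to all bounded $\psi$ by approximation in $L^1(\nu^n)$, because $\mu^n\le2^n\nu^n$.

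Given a consistent estimator, let $G_n(\mu)$ be the function $z\mapsto\mathrm E_\mu D_{\succeq_n}(z)$ on $\bar Z$. These functions are $1$-Lipschitz, and each of their values is continuous in $\mu$. So $G_n:\mathcal M\to C(\bar Z)$ is continuous. If ${\succeq}\in\mathcal P$ generates $\mu$, then
$$\|G_n(\mu)-D_\succeq\|\le\mathrm E_\mu\,\rho(\succeq_n,\succeq)\to0.$$
Let $(\psi_i)$ be dense in $C(\bar Z)$. The sets
$$F_{i,l}=\{\mu\in\mathcal M:\|G_n(\mu)-\psi_i\|\le\eta/2\text{ for all }n\ge l\}$$
are closed, cover $\mathcal M$, and have the required property.

*Sufficiency.* Metrize weak convergence by
$$\Delta(\mu,\mu')=\sum_{i\ge1}2^{-i}\Big|\int\varphi_i\,d\mu-\int\varphi_i\,d\mu'\Big|,$$
where $(\varphi_i)$ is dense among the continuous functions $\bar Z\to[0,1]$. Let $\mu_n$ be the empirical law of the records. Then $\mathrm E\,\Delta(\mu_n,\mu)\le n^{-1/2}$, and changing one record changes $\Delta(\mu_n,\mu)$ by at most $1/n$. By the bounded differences inequality and the Borel–Cantelli lemma, almost surely $\Delta(\mu_n,\mu)\le n^{-1/3}$ for all large $n$.

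For each $l\ge1$, enumerate a cover $F_{l,1},F_{l,2},\ldots$ that corresponds to $\eta=1/l$. Take the least $i$ with $\Delta(\mu_n,F_{l,i})\le n^{-1/3}$, and let $\mathcal P_l(n)$ be the set of members of $\mathcal P$ that generate a law in $F_{l,i}$. If there is no such $i$, let $\mathcal P_l(n)$ be empty. In either case, any two members of $\mathcal P_l(n)$ are within distance $1/l$.

Because the covering sets are closed in $\mathcal M$, almost surely the selected index eventually equals the least $i$ with $\mu\in F_{l,i}$. Thus, for each $l$, eventually ${\succeq^*}\in\mathcal P_l(n)$.

Select $\succeq_n$ from $\mathcal P\cap\mathcal P_1(n)\cap\dots\cap\mathcal P_L(n)$, where $L\in\{0,\dots,n\}$ is the largest integer for which this set is nonempty. Let the selection depend only on $L$ and the selected indices, so that it is measurable. For each fixed $l$, eventually $L\ge l$ and both $\succeq_n$ and $\succeq^*$ lie in $\mathcal P_l(n)$. Hence $\rho(\succeq_n,\succeq^*)\to0$ almost surely. $\square$
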